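\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\title{Existence of holographic superconductors at all subcritical temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the plane symmetric Einstein--Maxwell--Klein--Gordon system of Hartnoll, Herzog and Horowitz, with full backreaction. The spacetime dimension is at least four, the charge is arbitrary, and the mass is any value allowed by the Breitenlohner--Freedman bound. For every $k\geq0$ and every positive temperature below the $k$-th critical one, we construct an asymptotically anti-de Sitter black brane whose scalar field has exactly $k$ zeros.

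Under the usual near-horizon instability condition we also prove that the entropy of these solutions tends to zero with the temperature, and that a hairy solution exists at zero temperature.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Einstein--Maxwell--Klein--Gordon system in dimension $d+1\geq4$, whose Lagrangian is
\[
\mathrm{Scal}_g+d(d-1)-\tfrac14F_{\mu\nu}F^{\mu\nu}-|\nabla\psi-iqA\psi|^2-m^2|\psi|^2,\qquad F=dA .
\]
Here $q\geq0$, and the real number $m^2$ satisfies the Breitenlohner--Freedman bound $m^2\geq-d^2/4$ \cite{BF}. We set
\[
n:=d-1,\qquad \Delta:=\tfrac d2+\sqrt{\tfrac{d^2}4+m^2},
\]
and we look for solutions of the form
\[
g=-N(\rho)^2dt^2+d\rho^2+r(\rho)^2|dx|^2,\quad x\in\R^n,\qquad A=\phi(\rho)\,dt,\qquad\psi=\psi(\rho)\in\R,
\]
with $N,r>0$. In terms of
\[
a:=\frac{N'}N,\qquad b:=\frac{r'}r,\qquad\theta:=a+nb,\qquad v:=\frac\phi N,\qquad E:=\frac{\phi'}N,
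\]
the field equations are
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\psi''+\theta\psi'=(m^2-q^2v^2)\psi,\\[3pt]
v'=E-av,\qquad E'=-nbE+2q^2v\psi^2,\\[3pt]
a'+\theta a=d+\frac{n-1}{2n}E^2+\big(q^2v^2-\frac{m^2}n\big)\psi^2,\\[3pt]
b'+\theta b=d-\frac1{2n}E^2-\frac{m^2}n\psi^2,
\end{array}\right.
\end{equation}
together with the constraint
\begin{equation}\label{con}
nb\big(2a+(n-1)b\big)=nd-\tfrac12E^2+\psi'^2+(q^2v^2-m^2)\psi^2 .
\end{equation}
For $d=3$ these are equations (3.3)--(3.6) of \cite{HHH2}, with proper distance as the variable.

A \emph{black brane} with temperature $T>0$ and chemical potential $\mu>0$ is a solution of \eqref{sys}--\eqref{con} on $(0,\infty)$ which satisfies two boundary conditions. At $\rho=0$ it has a regular horizon: $N$ extends to a smooth odd function, $r,\phi,\psi$ extend to smooth even functions, and
\begin{equation}\label{hor}
N'(0)=\kappa:=2\pi T,\qquad r(0)=:r_h>0,\qquad\phi(0)=0 .
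\end{equation}
At infinity it is asymptotically anti-de Sitter and the scalar field has no source:
\begin{equation}\label{inf}
\lim_{\rho\to\infty} Ne^{-\rho}=\lim_{\rho\to\infty} re^{-\rho}\in(0,\infty),\qquad b\to1,\qquad\phi\to\mu,\qquad\psi=O(r^{-\Delta}).
\end{equation}
Its entropy density is $4\pi r_h^n$. It is called \emph{hairy} if $\psi\not\equiv0$.

\medskip

In physics the hairy black branes are known as \emph{holographic superconductors}. The model is due to Gubser \cite{G} and to Hartnoll, Herzog and Horowitz \cite{HHH1,HHH2}. Through the AdS/CFT correspondence it describes a strongly coupled superconductor, whose condensate is the limit of $r^\Delta\psi$.

The normal phase is the Reissner--Nordstr\"om (RN) brane, which has $\psi\equiv0$ and exists for all $T$ and $\mu$. Let $\chi$ be the solution of
\begin{equation}\label{lin}
\chi''+\theta\chi'=(m^2-q^2v^2)\chi,\qquad\chi(0)=1,\quad\chi'(0)=0,
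\end{equation}
on this background. Its zeros count the negative modes of the static scalar operator. For fixed $\mu$ we define the \emph{critical temperatures}
\[
T_k:=\sup\{T>0:\ \chi\text{ has at least $k+1$ zeros}\},\qquad k=0,1,2,\dots,
\]
with $\sup\emptyset=0$. They are finite and proportional to $\mu$, and $T_0$ is the temperature at which the normal phase becomes unstable. The standard criterion for an instability to occur is
\begin{equation}\label{ads2}
m^2-2q^2<-\frac{nd}4,
\end{equation}
see \cite{HHH2,DH,HR}.

Numerical computations show hairy solutions below $T_0$ \cite{HHH2}, and excited ones with $k$ nodes below $T_k$ \cite{WLLZ}. They also indicate that the horizon of the nodeless solutions shrinks to zero size as $T\to0$ \cite{HR}. A smooth degenerate horizon with charged hair is excluded in \cite{FF}. Horowitz and Roberts \cite{HR} computed zero temperature solutions for $d=3$ when $m^2=0$, and when $m^2<0$ and $q^2>|m^2|/6$. In the other ranges they gave expansions near $r=0$, and left open whether these match the conditions at infinity. Further numerical ground states can be found in \cite{GN}.

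\medskip

Few of these facts have been proved. The construction of asymptotically anti-de Sitter hairy black holes was posed as an open problem by Van de Moortel \cite{VdM}. The first rigorous result, and the closest one to ours, is due to Zheng \cite{Z}. He treats spherical horizons for $d=3$ and $-9/4<m^2<0$, and obtains solutions with a \emph{small} scalar field by bifurcation from the RN family. We are not aware of any existence theorem for the backreacted system away from the bifurcation point, nor of any proof concerning the limit $T\to0$.

\medskip

Here we solve the existence problem for the planar model in the whole subcritical range. No smallness is assumed.

\begin{theorem}\label{T1}
Let $\mu>0$ and let $k\geq0$ be an integer. For every $T\in(0,T_k)$ there are hairy black branes $(N,r,\phi,\pm\psi)$ with temperature $T$ and chemical potential $\mu$ such that $\psi$ has exactly $k$ zeros. The zeros are simple, and $r^\Delta\psi$ has a nonzero limit at infinity.

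If \eqref{ads2} holds, then $T_k>0$ for every $k$.
\end{theorem}

The entropy density of the RN brane has a positive limit as $T\to0$. Our second result says that hair removes this residual entropy. It applies to all hairy black branes, and not only to those which we construct.

\begin{theorem}\label{T2}
Assume \eqref{ads2} and fix $\mu>0$ and $k\geq0$. Consider any sequence of hairy black branes with chemical potential $\mu$, whose scalar fields have at most $k$ zeros and whose temperatures tend to $0$. Then their entropy densities tend to $0$.
\end{theorem}

The same proof yields a solution at zero temperature. This includes the ranges of $m^2$ and $q$ left open in \cite{HR}.

\begin{theorem}\label{T3}
Assume \eqref{ads2} and let $\mu>0$. Then \eqref{sys}--\eqref{con} has a smooth solution on the whole line $\R$, with $\psi>0$, which satisfies \eqref{inf} and
\[
N,\ N',\ r,\ \phi\ \longrightarrow\ 0\qquad\text{as }\rho\to-\infty .
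\]
Up to translations in $\rho$, it is the $C^\infty_{loc}$ limit of a sequence of hairy black branes whose temperatures tend to $0$. Moreover $\psi^2\leq C+2n\log^+(\mu/N)$, where $C$ depends only on $d,m^2,q$.
\end{theorem}

For $n=2$ the last bound agrees, including the coefficient, with the behaviour $\psi\sim2\sqrt{-\log r}$, $N\sim\mathrm{const}\cdot r$ predicted in \cite[Section 4.2]{HR}.

\medskip

The proof treats the metric and the electric field as coefficients of the linear equation \eqref{lin}, to which Sturm's theory applies. We shoot from the horizon and stop at the $(k+1)$-th zero $R$ of the scalar field. In place of $\mu$ we prescribe the value at $R$ of the monotone quantity
\begin{equation}\label{Phi}
\Phi:=\phi+\frac{NE}{(n-1)b}.
\end{equation}
This is the potential that one would find at infinity if the hair were switched off beyond $R$. A degree argument of the type used in \cite{R} shows that these truncated solutions form a noncompact set, and a priori estimates show that compactness can be lost only through $R\to\infty$. The central estimate is that $\psi^2+2n\log N$ is nondecreasing. It leads to bounds which are uniform in the temperature.

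The passage from Dirichlet problems on expanding domains to an entire solution, with the nodes confined to a fixed region, is a technique from the theory of Schr\"odinger systems. See Wei and Weth \cite{WW} and, for an electrostatic coupling, Ianni \cite{I}.

\medskip

Several questions are not settled here. We do not prove uniqueness, nor that the hairy phase has lower free energy. We exclude hair for $T>C\mu$ (Corollary \ref{hot}), but not for every $T\geq T_0$. We do not determine the precise asymptotics as $\rho\to-\infty$ in Theorem \ref{T3}. Spherical horizons and the alternative boundary condition $\psi\sim r^{\Delta-d}$ are not considered.

\medskip

The paper is arranged as follows. Section \ref{S2} contains the basic identities and the analysis at the horizon and at infinity. In Section \ref{S3} we introduce the truncated problem and prove the a priori estimates, and in Section \ref{S4} we deduce a compactness property. Theorem \ref{T1} is proved in Section \ref{S5}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S6}.

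\section{Notations and preliminaries}\label{S2}

The letter $C$ denotes positive constants which depend only on $d,m^2,q$. Note that $\Delta\geq d/2\geq3/2$ and $\Delta^2-d\Delta=m^2$. We put
\[
c:=a-b,\qquad\omega:=Nr^n,\qquad Q:=r^nE,\qquad\sigma:=\frac{r'}N=\frac{rb}N .
\]
Then $\theta=\omega'/\omega=db+c$, and the left hand side of \eqref{con} equals $nd\,b^2+2nbc$. The two \emph{scalings}
\[
(N,\phi)\mapsto\lambda_1(N,\phi),\qquad r\mapsto\lambda_2r\qquad(\lambda_1,\lambda_2>0)
\]
do not change $a,b,v,E,\psi$.

\begin{lemma}\label{ident}
Every solution of \eqref{sys}--\eqref{con} satisfies
\begin{gather}
\phi'=Nr^{-n}Q,\qquad Q'=2q^2r^nv\psi^2,\label{max}\\
(\omega c)'=\omega\big(\tfrac12E^2+q^2v^2\psi^2\big)=\tfrac12(\phi Q)',\label{noe}\\
b'=bc-\tfrac1n\big(\psi'^2+q^2v^2\psi^2\big),\qquad\text{hence}\quad\sigma'\leq0,\label{ray}\\
\theta'+\theta^2=d^2-\tfrac1{2n}E^2+\big(q^2v^2-\tfrac dnm^2\big)\psi^2 .\label{the}
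\end{gather}
Where $b>0$, the function $\Phi$ of \eqref{Phi} satisfies
\begin{equation}\label{dPhi}
\Phi'=\frac{2q^2\phi\psi^2}{(n-1)b}+\frac{\Phi-\phi}{nb}\big(\psi'^2+q^2v^2\psi^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{max} is the second line of \eqref{sys}. Linear combinations of the last two lines give \eqref{the} and the first equality in \eqref{noe}. The second equality follows from \eqref{max}. Inserting \eqref{con} in the equation for $b$ gives \eqref{ray}, and $\sigma'=\frac rN(b'-bc)$. To get \eqref{dPhi}, differentiate $\Phi-\phi=Q/\big((n-1)\sigma r^{n-1}\big)$.
\end{proof}

Identity \eqref{noe} is the known conservation law associated with the scaling symmetry, see \cite{BT,GN}. The next lemma is a standard construction at a regular singular point, as in \cite{BFM}.

\begin{lemma}\label{local}
For $(\alpha,\beta)\in\R^2$ and $\kappa,r_h>0$ there is a unique maximal solution of \eqref{sys}--\eqref{con}, defined on an interval $(0,\rho_{\max})$, with a regular horizon \eqref{hor} and with
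\[
\psi(0)=\alpha,\qquad E(0)=\beta .
\]
One has $\psi=\alpha\chi$, where $\chi$ solves \eqref{lin} with the coefficients of this solution, and
\begin{equation}\label{b0}
2b'(0)=d-\frac{\beta^2}{2n}-\frac{m^2\alpha^2}n .
\end{equation}
The set $\{(\alpha,\beta,\rho):0\leq\rho<\rho_{\max}\}$ is open in $\R^2\times[0,\infty)$, and the functions $a-1/\rho$, $b/\rho$, $v$, $E$, $\chi$, $\chi'$ are continuous on it.
\end{lemma}

\begin{proof}
Let $X=(a-1/\rho,\,b,\,v,\,\chi',\,\chi,\,E)$ and $\psi=\alpha\chi$. Then \eqref{sys} and \eqref{lin} take the form
\[
X'+\rho^{-1}\Lambda X=P(X,\alpha),\qquad\Lambda X=(2X_1+nX_2,\,X_2,\,X_3,\,X_4,\,0,\,0),
\]
where $P$ is a polynomial. The matrix $\Lambda$ is diagonalizable with nonnegative eigenvalues, and $X_0=(0,0,0,0,1,\beta)$ lies in its kernel. Hence the problem with $X(0)=X_0$ is equivalent to
\[
X(\rho)=X_0+\rho\int_0^1s^\Lambda P\big(X(s\rho),\alpha\big)\,ds,
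\]
where $s^\Lambda$ is bounded. The contraction principle applies to continuous functions on a short interval, and also to bounded holomorphic functions on a small disc, locally uniformly in $(\alpha,\beta)$. So there is a unique local solution, which is analytic in $\rho$ and depends continuously on the data. Away from $\rho=0$ the usual theory applies.

By uniqueness $X_1,\dots,X_4$ are odd and $X_5,X_6$ are even. Thus $N=\kappa\rho\exp\int_0^\rho X_1$, $r=r_h\exp\int_0^\rho b$ and $\phi=Nv$ have the required parities. The equation for $b$ at $\rho=0$ is \eqref{b0}.

Let $\mathcal C$ be the difference of the two sides of \eqref{con}. Differentiating and using \eqref{sys} we get $\mathcal C'=-2\theta\mathcal C$, so $\omega^2\mathcal C$ is constant. Since $\mathcal C$ is bounded near $0$ and $\omega(0)=0$, we conclude that $\mathcal C\equiv0$.
\end{proof}

We call these solutions \emph{regular}. For them \eqref{noe} integrates to
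\begin{equation}\label{cform}
c=\tau+\tfrac12vE,\qquad\tau:=\frac{\kappa r_h^n}\omega>0 .
\end{equation}
If $\beta>0$, then \eqref{max} shows that $\phi$ and $Q$ are positive and nondecreasing for $\rho>0$. The system is invariant under $\phi\mapsto-\phi$. Hence $\phi<0$ if $\beta<0$, and $\phi\equiv0$ if $\beta=0$. Since moreover $\sigma$ is nonincreasing, \eqref{inf} implies that
\begin{equation}\label{brane}
\text{every black brane has}\quad\beta>0,\quad\sigma\geq1,\quad b>0 .
\end{equation}

\begin{lemma}\label{basic}
Consider a regular solution with $\beta\geq0$, and assume that $b\geq0$ on $(0,R)$, where $R\leq\rho_{\max}$. Then on $(0,R)$:
\begin{itemize}
\item[i)] $a>b$, the functions $N$, $N/r$, $\omega$ are increasing, and $0\leq v<\sqrt2$;
\item[ii)] $-\psi\psi'\leq na$, that is, $\psi^2+2n\log N$ is nondecreasing;
\item[iii)] if $\beta=0$, then $\chi\geq(1+d\rho/2)e^{-d\rho/2}$.
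\end{itemize}
Moreover:
\begin{itemize}
\item[iv)] if $R<\infty$ then $R<\rho_{\max}$, and if $R=\infty$ then $N\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
i) By \eqref{cform} we have $c>0$ and $a\geq\frac12vE$. Hence $v'\leq E(1-v^2/2)$, while $v(0)=0$.

ii) Let $W=q^2v^2+\max\{-m^2,0\}$. If $m^2\leq0$, the equation for $a$ gives $(\omega a)'\geq\omega W\psi^2/n$. If $m^2>0$, then $(\omega c)'\geq\omega W\psi^2$ by \eqref{noe}, and $c\leq a$. Both $\omega a$ and $\omega c$ equal $\kappa r_h^n>0$ at the horizon. So in either case
\[
\int_0^\rho\omega W\psi^2\leq n\,\omega(\rho)a(\rho).
\]
It is enough to consider a point where $\psi(\rho)>0>\psi'(\rho)$. Let $\rho_*\geq0$ be the last zero of $\psi'$ before $\rho$. Then $\psi\geq\psi(\rho)$ on $[\rho_*,\rho]$, and therefore
\[
-\omega(\rho)\psi'(\rho)=\int_{\rho_*}^\rho\omega(q^2v^2-m^2)\psi\leq\frac1{\psi(\rho)}\int_{\rho_*}^\rho\omega W\psi^2\leq\frac{n\,\omega(\rho)a(\rho)}{\psi(\rho)} .
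\]

iii) Here $v\equiv E\equiv0$ and $(\omega\chi')'=m^2\omega\chi$. If $m^2\geq0$, this gives $\chi\geq1$. Let $m^2<0$. By \eqref{the} we have $\theta'+\theta^2\geq d^2$, and $\theta(0+)=+\infty$, so $\theta\geq d$. As long as $\chi>0$ we have $\chi'\leq0$, and hence
\[
\chi''+d\chi'+\tfrac{d^2}4\chi=(d-\theta)\chi'+\big(m^2+\tfrac{d^2}4\big)\chi\geq0 .
\]
Thus $e^{d\rho/2}\chi$ is convex and stays above its tangent line at $0$.

iv) Let $R<\infty$. Since $\theta>0$ and $v$ is bounded, $(\chi^2+\chi'^2)'\leq C(\chi^2+\chi'^2)$. So $\chi$ and $\chi'$ are bounded. Next, $E\geq0$ and $E'\leq C\psi^2$, so $E$ is bounded. Then $a'$ is bounded above, and $0\leq b\leq a$. All the unknowns stay bounded as $\rho\uparrow R$, and the solution continues.

Let $R=\infty$. If $N$ were bounded, then $r$ would be bounded too, because $N/r$ increases. Then $N'/N\geq\tau$ would have a positive lower bound, which is absurd.
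\end{proof}

We turn to the behaviour at infinity.

\begin{lemma}\label{asym}
Consider a solution of \eqref{sys}--\eqref{con} such that, for large $\rho$, one has $a\geq b\geq\frac12$, $\phi$ is bounded and $\psi=O(e^{-\Delta\rho})$. Then $Ne^{-\rho}$ and $re^{-\rho}$ have finite positive limits, $\phi$ and $Q$ have finite limits, and
\[
b=1+O(e^{-2\rho}),\qquad\Phi-\phi\to0 .
\]
If $\psi\not\equiv0$, then $e^{\Delta\rho}\psi$ has a nonzero limit and $\psi'/\psi=-\Delta+O(e^{-2\rho})$.
\end{lemma}

\begin{proof}
We have $v=O(e^{-\rho/2})$, $\theta\geq3/2$ and $nb\geq1$. The equations for $\psi$ and $E$ then give $\psi',E=O(e^{-\rho})$. By \eqref{noe}, $c-\frac12vE$ is a constant multiple of $1/\omega$, so $c=O(e^{-\rho})$. Now \eqref{con} reads
\begin{equation}\label{con2}
nd(b^2-1)+2nbc=O(e^{-2\rho}).
\end{equation}
Hence $a,b=1+O(e^{-\rho})$, which proves the claim about $N$ and $r$.

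It follows that $v=O(e^{-\rho})$ and $Q'=O(e^{(n-1-2\Delta)\rho})=O(e^{-2\rho})$. So $Q$ converges, $E=O(e^{-n\rho})$ and $c=O(e^{-d\rho})$. Therefore $\phi$ converges, $\Phi-\phi\to0$, and \eqref{con2} improves to $b=1+O(e^{-2\rho})$.

The scalar equation is now a perturbation of $\psi''+d\psi'-m^2\psi=0$ with coefficients $O(e^{-2\rho})$. Solving the Volterra equation for $e^{\Delta\rho}\psi$ from infinity, we obtain a solution $\psi_1$ with
\[
e^{\Delta\rho}(\psi_1,\psi_1')=(1,-\Delta)+O(e^{-2\rho}).
\]
A second solution is $\psi_1\int^\rho(\omega\psi_1^2)^{-1}$, and this integral diverges because $2\Delta\geq d$. So $\psi$ is a multiple of $\psi_1$.
\end{proof}

\begin{remark}\label{osc}
Suppose that $\theta\to\sqrt{nd}$ and $v^2\to2$ as $\rho\to+\infty$, or as $\rho\to-\infty$, and that \eqref{ads2} holds. Then every solution of $\eta''+\theta\eta'=(m^2-q^2v^2)\eta$ has infinitely many zeros. Indeed the polynomial $\xi^2+\sqrt{nd}\,\xi+2q^2-m^2$ has no real root. So there is $\delta>0$ such that, near that end, $\xi=\eta'/\eta$ satisfies $\xi'\leq-\delta(1+\xi^2)$ wherever $\eta\neq0$. This is impossible on an interval longer than $\pi/\delta$.
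\end{remark}

Finally we recall the RN brane. With $z=r_h/r\in(0,1)$ it is given by
\[
N^2=r^2h,\qquad h=1-(1+\lambda)z^d+\lambda z^{2n},\qquad r'=N,\qquad\phi=\mu(1-z^{n-1}),
\]
where
\[
\beta=\frac{(n-1)\mu}{r_h}\in\big(0,\sqrt{2nd}\big),\qquad\lambda=\frac{\beta^2}{2n(n-1)} .
\]
Up to the scalings, these are the regular solutions with $\alpha=0$ and $0<\beta<\sqrt{2nd}$. They have $\Phi\equiv\mu$ and
\begin{equation}\label{RN}
\frac\mu\kappa=\frac{4n\beta}{(n-1)(2nd-\beta^2)} .
\end{equation}
The right hand side is strictly increasing in $\beta$, with range $(0,\infty)$.

\begin{lemma}\label{crit}
On the RN brane, $\chi$ has at least $k+1$ zeros if and only if $T<T_k$. If \eqref{ads2} holds, then $T_k>0$ for every $k$.
\end{lemma}

\begin{proof}
In the variable $z$, equation \eqref{lin} becomes
\[
(z^{-n}h\chi_z)_z=z^{-d-1}(m^2-q^2v^2)\chi,\qquad v^2=\frac{\beta^2z^2(1-z^{n-1})^2}{(n-1)^2h} .
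\]
When $\beta$ increases, $h$ decreases (because $2n>d$) and $v^2$ increases. Sturm's comparison theorem applies, since $h(1)=0$ and so Picone's identity has no boundary term at $z=1$. Hence the number of zeros is nondecreasing in $\beta$, and by \eqref{RN} it is nonincreasing in $T$. Having at least $k+1$ zeros is an open condition, so the first claim follows.

The regular solution with data $(0,\sqrt{2nd})$ is
\[
b\equiv0,\qquad E\equiv\sqrt{2nd},\qquad a=\sqrt{nd}\coth\big(\sqrt{nd}\,\rho\big),\qquad v=\sqrt2\tanh\big(\sqrt{nd}\,\rho/2\big).
\]
Under \eqref{ads2} its function $\chi$ has infinitely many zeros, by Remark \ref{osc}. By continuous dependence, the number of zeros on the RN brane tends to infinity as $\beta\uparrow\sqrt{2nd}$.
\end{proof}

\section{The associated Dirichlet problem}\label{S3}

We treat truncated solutions and hairy black branes together.

\begin{defi}
A regular solution is \emph{admissible with endpoint} $R$ in either of the following cases:
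\begin{itemize}
\item $0<R<\rho_{\max}$, $\beta>0$, $b>0$ on $(0,R]$ and $\chi(R)=0$;
\item $R=\infty$ and, up to the scalings, the solution is a hairy black brane.
\end{itemize}
For an admissible solution we put
\[
\mu:=\lim_{\rho\uparrow R}\Phi(\rho),\qquad\eps(\rho):=\frac{\kappa+\mu}{N(\rho)} .
\]
\end{defi}

The value $\alpha=0$ is allowed in the first case. In the second case \eqref{brane} shows that Lemmas \ref{basic} and \ref{asym} apply, so $\mu$ is the chemical potential.

The function $\eps$ is invariant under the scalings, and $\eps'=-a\eps<0$. By \eqref{dPhi} we have $\Phi\leq\mu$ on $(0,R)$. Together with \eqref{cform} and $r\geq r_h$, this gives
\begin{equation}\label{small}
v\leq\eps,\qquad E\leq\frac{(n-1)\mu b}N\leq n\eps b,\qquad0<c\leq\eps+n\eps^2b .
\end{equation}

\begin{lemma}[The outer region]\label{tail}
There is $\eps_0\in(0,1)$, depending only on $d,m^2,q$, with the following property. For an admissible solution let $I:=\{\rho\in(0,R):\eps(\rho)\leq\eps_0\}$. Then
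\begin{equation}\label{tail1}
\tfrac12\leq b\leq a\leq2b,\qquad\chi\neq0,\qquad\chi'/\chi\leq-1\qquad\text{on }I.
\end{equation}
Moreover, for $\bar\rho\leq\rho$ in $I$,
\begin{equation}\label{tail2}
\begin{gathered}
|\chi(\rho)|\leq C|\chi(\bar\rho)|\,e^{-\Delta(\rho-\bar\rho)},\\
0\leq\mu-\Phi(\rho)\leq C\mu\,\big(\psi^2+\psi'^2\big)(\bar\rho)\,e^{-2(\rho-\bar\rho)} .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Put $K=10d\Delta+2$ and choose $\eps_0$ with $(K^2+q^2)\eps_0<1$. In particular $\eps_0\leq1/10$, $n\eps_0\leq1$ and $K\eps_0\leq1/2$. We may assume $I\neq\emptyset$, so that $I=[\rho_1,R)$ with $\eps(\rho_1)=\eps_0$.

\smallskip
{\bf STEP 1} {\it The function $f:=b-1+5\eps$ is positive on $I$.}

At points of $\bar I$ where $b\leq1$, \eqref{small} gives $c\leq2\eps$ and $E^2\leq n\eps$.

We first check that $f>0$ near $R$. If $R=\infty$, this follows from Lemma \ref{asym}, because $\eps e^\rho$ has a positive limit. If $R<\infty$, we may assume $b(R)\leq1$. Since $\psi(R)=0$, the constraint gives at $R$
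\[
nd(1-b)\leq nd(1-b^2)\leq2nbc+\tfrac12E^2\leq5n\eps ,
\]
and so $f(R)>0$.

At a zero of $f$ in $I$ we have $\frac12\leq b\leq1$ and $a\geq\frac12$. By \eqref{ray},
\[
f'\leq bc-5a\eps\leq2\eps-\tfrac52\eps<0 .
\]
So $f$ cannot pass from a nonpositive value to a positive one, and the claim follows. As a consequence $b\geq\frac12$, $c\leq b$ and $\theta\geq d-5d\eps$ on $I$.

\smallskip
{\bf STEP 2} {\it On $I$ one has $\chi\neq0$ and $\xi:=\chi'/\chi\leq-\Delta+K\eps$.}

Now let $f:=\xi+\Delta-K\eps$. Then $f<0$ near $R$. Indeed $\xi\to-\infty$ if $R<\infty$, while $\xi+\Delta=O(e^{-2\rho})$ if $R=\infty$.

At a zero of $f$ in $I$ we have $-\Delta\leq\xi<0$ and
\[
\xi^2+d\xi-m^2=(d-2\Delta)K\eps+K^2\eps^2\leq K^2\eps^2 .
\]
From $\xi'=-\xi^2-\theta\xi+m^2-q^2v^2$ and Step 1 we get, at such a point,
\[
f'\geq-K^2\eps^2-5d\Delta\eps-q^2\eps^2+\tfrac12K\eps=\eps-(K^2+q^2)\eps^2>0 .
\]
Hence $f<0$ on every interval $(\rho',R)\subset I$ which contains no zero of $\chi$. If $\chi$ had a last zero $\rho'$ in $I$, then $\xi$ would tend to $+\infty$ as $\rho\downarrow\rho'$, a contradiction. This proves the claim, and \eqref{tail1} follows because $\Delta-K\eps\geq1$.

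\smallskip
{\bf STEP 3} {\it Proof of \eqref{tail2}.}

Since $\eps'\leq-\eps/2$ on $I$, we have $\int_I\eps\leq2\eps_0$. Integrating the inequality of Step 2 gives the first estimate. Since $\theta\geq3/2$, the scalar equation then yields
\[
|\psi'(\rho)|\leq C\big(|\psi|+|\psi'|\big)(\bar\rho)\,e^{-(\rho-\bar\rho)} .
\]
By \eqref{dPhi}, $0\leq\Phi'\leq C\mu(\psi^2+\psi'^2)$ on $I$. An integration over $(\rho,R)$ gives the second estimate.
\end{proof}

\begin{proposition}[Universal bound for the scalar field]\label{amp}
Every admissible solution satisfies
\[
\psi^2\leq C+2n\log^+\eps\qquad\text{on }(0,R).
\]
\end{proposition}

\begin{proof}
On $I$, Lemma \ref{basic} ii) and \eqref{tail1} give
\begin{equation}\label{slow}
\psi^2\leq|\psi\psi'|=-\psi\psi'\leq2nb .
\end{equation}
At a point of $I$ where $\psi^2\geq4n$ we deduce that $\psi'^2\leq nb^2$. The constraint then gives
\[
nd\,b^2\leq nd+\psi'^2+C\psi^2\leq nd+nb^2+Cb ,
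\]
so that $b\leq C$ at this point. By \eqref{slow} we conclude that $\psi^2\leq C$ on all of $I$.

Let $\bar\rho=\min I$ if $I\neq\emptyset$. If $I=\emptyset$, then $R<\infty$ and we let $\bar\rho=R$. In both cases $\psi^2(\bar\rho)\leq C$ and $\eps(\bar\rho)\geq\eps_0$. For $\rho<\bar\rho$, Lemma \ref{basic} ii) yields
\[
\psi^2(\rho)\leq\psi^2(\bar\rho)+2n\log\frac{N(\bar\rho)}{N(\rho)}\leq C+2n\log\frac{\eps(\rho)}{\eps_0} .\qedhere
\]
\end{proof}

\begin{lemma}[Bound for the horizon data]\label{data}
There is $\rho_0>0$ such that $R>\rho_0$ for every admissible solution. For each $L>0$, the data $(\alpha,\beta)$ of the admissible solutions with $\mu\leq L\kappa$ form a bounded set.
\end{lemma}

\begin{proof}
We normalize $\kappa=r_h=1$. Since $\omega$ increases and $v^2<2$, equation \eqref{lin} gives $|\chi'(\rho)|\leq C\int_0^\rho|\chi|$ on $(0,R)$. Hence there is $\rho_0\in(0,1]$, depending only on $d,m^2,q$, such that $R>\rho_0$ and $\chi\geq\frac12$ on $[0,\rho_0]$.

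Let $\sigma_0:=\sigma(0+)=b'(0)$. It is positive, because $\sigma$ is positive and nonincreasing. By \eqref{b0},
\[
\beta^2+\sigma_0\leq C(1+\alpha^2).
\]
We have $r'\leq\sigma_0N$ and, by \eqref{cform}, $N'\geq\tau N=r^{-n}$. If $N(\rho_0)\leq1/\sigma_0$, then $r\leq2$ on $[0,\rho_0]$, and so $N(\rho_0)\geq2^{-n}\rho_0$. Therefore in any case $1/N(\rho_0)\leq C(1+\alpha^2)$. Proposition \ref{amp} at $\rho_0$ now gives
\[
\tfrac14\alpha^2\leq C+2n\log^+\big(C(1+L)(1+\alpha^2)\big).
\]
This bounds $\alpha$, and hence $\beta$.
\end{proof}

\section{A compactness property}\label{S4}

In this section and in the next one, regular solutions are normalized by $\kappa=r_h=1$.

\begin{proposition}\label{comp}
Consider admissible solutions with data $(\alpha_j,\beta_j)$ and endpoints $R_j$, such that $\mu_j\to L\in[0,\infty)$. Then, along a subsequence, $(\alpha_j,\beta_j)\to(\alpha,\beta)$ and $R_j\to R\in(0,\infty]$. One has $\beta>0$ and $L>0$, and the regular solution with data $(\alpha,\beta)$ has the following properties.
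\begin{itemize}
\item[i)] If $R<\infty$, it is admissible with endpoint $R$.
\item[ii)] If $R=\infty$, then up to a scaling of $r$ it is a black brane with chemical potential $L$. Moreover there is $\bar\rho<\infty$ such that $\chi_j$ has no zero in $[\bar\rho,R_j)$ for large $j$.
\end{itemize}
\end{proposition}

\begin{proof}
The subsequence exists by Lemma \ref{data}. By continuous dependence, the limit solution has $\beta\geq0$ and $b\geq0$ on $(0,\min\{R,\rho_{\max}\})$. By Lemma \ref{basic} iv), either $R<\rho_{\max}$ or $R=\rho_{\max}=\infty$.

In the first case $\chi(R)=0$. In the second case $N\to\infty$, and we fix $\bar\rho$ with $N(\bar\rho)>(1+L)/\eps_0$. For large $j$, Lemma \ref{tail} applies to the $j$-th solution on $[\bar\rho,R_j)$. In particular $\chi_j$ has no zero there. Passing to the limit, we find $a\geq b\geq\frac12$ on $[\bar\rho,\infty)$ and
\[
\chi=O(e^{-\Delta\rho}),\qquad L-\Phi=O(e^{-2\rho}).
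\]

In both cases Lemma \ref{basic} iii) excludes $\beta=0$. Thus $\beta>0$ and $E>0$. By \eqref{small}, in the limit we have
\[
0<NE\leq(n-1)Lb
\]
on $(0,R)$, and also at $R$ if $R$ is finite. Hence $L>0$, and $b>0$ at all these points. This proves i). Statement ii) now follows from Lemma \ref{asym}.
\end{proof}

\begin{corollary}\label{hot}
One has $T_0\leq C\mu$, and every hairy black brane satisfies $T\leq C\mu$.
\end{corollary}

\begin{proof}
Since $L=0$ is impossible in Proposition \ref{comp}, the ratio $\mu/\kappa$ has a positive lower bound on the set of all admissible solutions. This set contains the hairy black branes. It also contains the RN branes with $T<T_0$, with the first zero of $\chi$ as endpoint.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

Fix $T\in(0,T_k)$ and put $L:=\mu/(2\pi T)$. Let $\mathcal O$ be the set of data $(\alpha,\beta)\in\R\times(0,\infty)$ for which $\chi$ has a $(k+1)$-th zero $R(\alpha,\beta)<\rho_{\max}$ and $b>0$ on $(0,R(\alpha,\beta)]$. The corresponding solutions are admissible with endpoint $R(\alpha,\beta)$.

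For such data $b'(0)>0$, as in the proof of Lemma \ref{data}. So $b/\rho$ is positive on $[0,R(\alpha,\beta)]$. The zeros of $\chi$ are simple, since \eqref{lin} is linear. Hence, by Lemma \ref{local}, the set $\mathcal O$ is open, and $R(\alpha,\beta)$ and
\[
G(\alpha,\beta):=\Phi\big(R(\alpha,\beta)\big)-L
\]
are continuous on it. Let $Z:=\{(\alpha,\beta)\in\mathcal O:G(\alpha,\beta)=0\}$.

\begin{lemma}\label{deg}
The set $Z$ is not compact.
\end{lemma}

\begin{proof}
If $(0,\beta)\in\mathcal O$, then $\beta<\sqrt{2nd}$ by \eqref{b0}, and $G(0,\beta)+L$ is the right hand side of \eqref{RN}. Let $\beta_0$ be the unique value at which that expression equals $L$. Since $T<T_k$, Lemma \ref{crit} shows that $(0,\beta_0)\in\mathcal O$. So $G(0,\cdot)$ has exactly one zero, and it is strictly increasing there.

Suppose that $Z$ is compact. Choose a bounded open set $U$ with $Z\subset U$ and $\overline U\subset\mathcal O$, and let $U_\alpha=\{\beta:(\alpha,\beta)\in U\}$. The function $G$ does not vanish on $\partial U$. By the general homotopy invariance of the Brouwer degree, $\deg(G(\alpha,\cdot),U_\alpha,0)$ does not depend on $\alpha$. But it equals $1$ for $\alpha=0$, and it equals $0$ for large $\alpha$, when $U_\alpha$ is empty.
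\end{proof}

Since $Z$ is closed in $\mathcal O$, there is a sequence $(\alpha_j,\beta_j)\in Z$ with no limit point in $\mathcal O$. We apply Proposition \ref{comp} with $R_j=R(\alpha_j,\beta_j)$ and $\mu_j=L$. We obtain limits $(\alpha,\beta)\notin\mathcal O$ and $R\in(0,\infty]$.

The functions $\chi_j$ converge to $\chi$ in $C^1$ on compact subsets of $[0,\rho_{\max})$. Moreover $\chi(0)=1$ and the zeros of $\chi$ are simple. Hence distinct zeros of $\chi_j$ which stay in such a compact set converge, along a subsequence, to distinct positive zeros of $\chi$.

If $R$ were finite, $\chi$ would have at least $k+1$ zeros in $(0,R]$, and $b$ would be positive there. This would mean that $(\alpha,\beta)\in\mathcal O$. Therefore $R=\infty$, and the limit is a black brane with $\mu/\kappa=L$.

By Proposition \ref{comp} ii), the first $k$ zeros of $\chi_j$ lie in $(0,\bar\rho)$. So $\chi$ has at least $k$ zeros. It cannot have more, because $b>0$ and $(\alpha,\beta)\notin\mathcal O$.

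Finally $\alpha\neq0$. Otherwise the limit would be an RN brane with $\mu/\kappa=L$, and \eqref{RN} would give $(\alpha,\beta)=(0,\beta_0)\in\mathcal O$. Thus $\psi=\alpha\chi$ has exactly $k$ zeros, and $r^\Delta\psi$ has a nonzero limit by Lemma \ref{asym}.

We now multiply $(N,\phi)$ by $2\pi T$, and we scale $r$ so that $N/r\to1$. The result is a hairy black brane with temperature $T$ and chemical potential $\mu$. The system is invariant under $\psi\mapsto-\psi$, and the last assertion of the theorem is contained in Lemma \ref{crit}. \qed

\section{Proof of Theorem \ref{T2} and Theorem \ref{T3}}\label{S6}

Assume \eqref{ads2}. Multiplying $N,r,\phi$ by the same constant, we may take $\mu=1$. Consider a sequence of hairy black branes with $\kappa_j\to0$, whose scalar fields have at most $k$ zeros. We show that a subsequence converges to a zero temperature solution and that its horizon radii tend to $0$.

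\begin{lemma}[Uniform bound for $\theta$]\label{theta}
Let $u:=1+\log(1+\eps)$. Every hairy black brane satisfies
\[
\theta\leq\frac\kappa N+C\sqrt u .
\]
\end{lemma}

\begin{proof}
Let $y:=\theta-\tau=db+\frac12vE$. Then $y\to0$ at the horizon. From $\tau'=-\theta\tau$, \eqref{the} and Proposition \ref{amp} we get
\[
y'+\theta y\leq C_1u,
\]
with $C_1$ depending only on $d,m^2,q$. Also $u\geq1$ and $|u'|\leq a\leq\theta$.

Fix $B>0$ with $B^2>2C_1$. At a first point where $y=B\sqrt u$ we would have $\theta\geq B\sqrt u$, and hence
\[
\big(y-B\sqrt u\big)'\leq C_1u-B\theta\sqrt u+\frac{B\theta}{2\sqrt u}\leq C_1u-\tfrac12B\theta\sqrt u\leq\big(C_1-\tfrac12B^2\big)u<0 .
\]
This is impossible. So $y<B\sqrt u$, and it remains to note that $\tau\leq\kappa/N$.
\end{proof}

From now on we translate $\rho$ so that $\eps_j(0)=\eps_0$. The $j$-th horizon then lies at a negative value of $\rho$, and Lemma \ref{tail} applies on $[0,\infty)$. We also put
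\[
\eta_j:=\psi_j\big/\sqrt{\psi_j(0)^2+\psi_j'(0)^2}.
\]

\begin{proposition}\label{limit}
A subsequence converges in $C^\infty_{loc}(\R)$ to a solution of \eqref{sys}--\eqref{con} on $\R$. The limit satisfies \eqref{inf} with $\mu=1$, and
\begin{equation}\label{lim}
\begin{gathered}
\sigma\geq1,\qquad E\geq0,\qquad0\leq v\leq\sqrt2,\qquad c=\tfrac12vE,\\
\psi^2\leq C+2n\log^+(1/N).
\end{gathered}
\end{equation}
As $\rho\to-\infty$ one has $N,N',\phi\to0$. The functions $\eta_j$ converge to a nontrivial solution $\eta$ of $\eta''+\theta\eta'=(m^2-q^2v^2)\eta$ with at most $k$ zeros, and $\psi$ is a multiple of $\eta$.
\end{proposition}

\begin{proof}
On the half line where $N_j\geq\kappa_j$, Lemma \ref{theta} gives $|u_j'|\leq\theta_j\leq C\sqrt{u_j}$. Hence $\sqrt{u_j}\leq C(1+|\rho|)$ there. At the left end of this half line $u_j\geq\log(1/\kappa_j)\to\infty$, so this end tends to $-\infty$.

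Consequently $u_j$ and $\theta_j$ are bounded on each compact interval, for large $j$. The same is then true of $a_j$ and $b_j$, of $v_j$ and $E_j$ by \eqref{small}, of $\psi_j$ by Proposition \ref{amp}, and of $\psi_j'$ by \eqref{con}. Moreover $N_j(0)\to1/\eps_0$. For $\rho\geq0$, \eqref{small} and \eqref{tail1} give $c_j\leq Ca_j\eps_j=-C\eps_j'$, and therefore
\begin{equation}\label{ratio}
0\leq\log\frac{r_j(\rho)}{N_j(\rho)}=\int_\rho^\infty c_j\leq C\eps_j(\rho)\leq Ce^{-\rho/2} .
\end{equation}
In particular $r_j(0)$ stays in a compact subset of $(0,\infty)$.

Since \eqref{sys} is polynomial, a subsequence converges in $C^\infty_{loc}(\R)$, together with $\eta_j$. The zeros of $\eta$ are simple, so they persist for $\eta_j$, and there are at most $k$ of them. The properties \eqref{lim} are inherited from the sequence, since $\tau_j\leq\kappa_j/N_j\to0$.

The estimates \eqref{tail1}, \eqref{tail2} with $\bar\rho=0$, and \eqref{ratio} pass to the limit. They give $a\geq b\geq\frac12$ for $\rho\geq0$, as well as $\psi=O(e^{-\Delta\rho})$, $\Phi\to1$ and $N/r\to1$. By Lemma \ref{asym} we obtain \eqref{inf}.

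Since $r'\geq N$ and $r>0$, the increasing function $N$ is integrable on $(-\infty,0)$. Hence $N\to0$ as $\rho\to-\infty$, and $\phi\leq\sqrt2N\to0$. By Lemma \ref{theta}, also
\[
0<N'\leq CN\sqrt{1+\log(1+1/N)}\to0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{rzero}
The limit solution satisfies $r\to0$ as $\rho\to-\infty$, and $\psi\not\equiv0$.
\end{proposition}

\begin{proof}
All limits are taken as $\rho\to-\infty$. Suppose by contradiction that the increasing function $r$ has a positive limit. Then $b$ is integrable on $(-\infty,0)$.

\smallskip
{\bf STEP 1} {\it $b\to0$ and $\psi'\in L^2(-\infty,0)$.}

The function $Q$ is nonnegative and nondecreasing. So $E=Q/r^n$ has a finite limit $E_*\geq0$, and $c=\frac12vE$ is bounded on $(-\infty,0]$, say by $c_*$. By \eqref{ray}, $b'\leq c_*b$. Hence
\[
b(\rho)\leq e^{c_*}\int_{\rho-1}^\rho b\to0 .
\]
Integrating \eqref{ray} we find that $\psi'\in L^2(-\infty,0)$.

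\smallskip
{\bf STEP 2} {\it $v^2\to2$.}

Let $h=N^2/r^2$. It is nondecreasing and tends to $0$. From $h'=2ch$, $v'=E-av$ and $vE=2c$ we compute
\[
\big(h(2-v^2)\big)'=2hbv^2\leq4hb .
\]
Therefore $0\leq2-v^2(\rho)\leq4\int_{-\infty}^\rho b\to0$.

\smallskip
{\bf STEP 3} {\it $\theta\to\sqrt{nd}$.}

Let $p=2q^2-m^2$, which is positive by \eqref{ads2}. By Steps 1 and 2, the constraint gives
\begin{equation}\label{last}
\psi'^2+\big(p+o(1)\big)\psi^2\to\tfrac12E_*^2-nd .
\end{equation}
Thus $\psi$ and $\psi'$ are bounded near $-\infty$. So is $\psi''$, because $\theta=db+c$ is bounded. Since $\psi'\in L^2$, it follows that $\psi'\to0$.

Then $\psi$ has a limit $\psi_*$ by \eqref{last}, and $\psi''\to-p\psi_*$. This forces $\psi_*=0$. Hence $E_*^2=2nd$ and $\theta=db+\frac12vE\to\sqrt{nd}$.

\smallskip
{\bf STEP 4} {\it End of the proof.}

By Remark \ref{osc}, $\eta$ has infinitely many zeros, which contradicts Proposition \ref{limit}. Therefore $r\to0$.

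If $\psi\equiv0$, then $Q$ is constant. This constant is positive, because $\phi$ is not constant. Then $E=Q/r^n\to\infty$, whereas \eqref{con} gives $E^2\leq2nd$. Hence $\psi\not\equiv0$.
\end{proof}

For each fixed $\rho$ and large $j$, the $j$-th horizon radius is at most $r_j(\rho)$, and $r_j(\rho)\to r(\rho)$. By Proposition \ref{rzero} the horizon radii tend to $0$ along the subsequence. The argument applies to every subsequence of the original sequence, so Theorem \ref{T2} is proved.

To obtain Theorem \ref{T3}, take $k=0$ and a sequence of black branes with $\psi_j>0$ and temperatures tending to $0$. Such a sequence exists by Theorem \ref{T1}. The limit $\psi$ is nonnegative, and it is a nonzero multiple of $\eta$, which has no zeros. So $\psi>0$. The remaining assertions are contained in Propositions \ref{limit} and \ref{rzero}. \qed

\begin{thebibliography}{99}

\bibitem{BT} M. Ba\~nados, S. Theisen, \emph{Scale invariant hairy black holes}, Phys. Rev. D 72 (2005), 064019.

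\bibitem{BFM} P. Breitenlohner, P. Forg\'acs, D. Maison, \emph{Static spherically symmetric solutions of the Einstein--Yang--Mills equations}, Comm. Math. Phys. 163 (1994), 141--172.

\bibitem{BF} P. Breitenlohner, D. Z. Freedman, \emph{Stability in gauged extended supergravity}, Ann. Physics 144 (1982), 249--281.

\bibitem{DH} F. Denef, S. A. Hartnoll, \emph{Landscape of superconducting membranes}, Phys. Rev. D 79 (2009), 126008.

\bibitem{FF} J. Fern\'andez-Gracia, B. Fiol, \emph{A no-hair theorem for extremal black branes}, JHEP 11 (2009), 054.

\bibitem{G} S. S. Gubser, \emph{Breaking an Abelian gauge symmetry near a black hole horizon}, Phys. Rev. D 78 (2008), 065034.

\bibitem{GN} S. S. Gubser, A. Nellore, \emph{Ground states of holographic superconductors}, Phys. Rev. D 80 (2009), 105007.

\bibitem{HHH1} S. A. Hartnoll, C. P. Herzog, G. T. Horowitz, \emph{Building a holographic superconductor}, Phys. Rev. Lett. 101 (2008), 031601.

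\bibitem{HHH2} S. A. Hartnoll, C. P. Herzog, G. T. Horowitz, \emph{Holographic superconductors}, JHEP 12 (2008), 015.

\bibitem{HR} G. T. Horowitz, M. M. Roberts, \emph{Zero temperature limit of holographic superconductors}, JHEP 11 (2009), 015.

\bibitem{I} I. Ianni, \emph{Sign-changing radial solutions for the Schr\"odinger--Poisson--Slater problem}, Topol. Methods Nonlinear Anal. 41 (2013), 365--385.

\bibitem{R} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{VdM} M. Van de Moortel, \emph{Violent nonlinear collapse in the interior of charged hairy black holes}, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{WLLZ} Y.-Q. Wang, H.-B. Li, Y.-X. Liu, Y. Zhong, \emph{Excited states of holographic superconductors with backreaction}, arXiv:1911.04475.

\bibitem{WW} J. Wei, T. Weth, \emph{Radial solutions and phase separation in a system of two coupled Schr\"odinger equations}, Arch. Ration. Mech. Anal. 190 (2008), 83--106.

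\bibitem{Z} W. Zheng, \emph{Asymptotically anti-de Sitter spherically symmetric hairy black holes}, arXiv:2410.04758.

\end{thebibliography}

\end{document}
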